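\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the singularity of conjugations
between circle homeomorphisms\\[4pt] with break points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f_1,f_2$ be circle homeomorphisms with the same irrational rotation
number and finitely many break points, between which their derivatives are
absolutely continuous. We give a short proof that the map conjugating $f_1$
and $f_2$ is singular whenever the products of their jump ratios differ. This
contains the theorem of Akhadkulov, Dzhalilov and Mayer on maps with two break
points, and its later extensions by Dzhalilov, Mayer and Safarov and by
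Adouani. The proof rests on bounded distortion and the mean value theorem. It
uses no cross-ratios and no information on the position of the break points.
\end{abstract}

\section{Introduction}

Let $f$ be an orientation preserving homeomorphism of
$S^1=\mathbb{R}/\mathbb{Z}$ with irrational rotation number $\rho$.
Derivatives of circle maps always mean derivatives of their lifts. By Denjoy's
theorem \cite{De}, a diffeomorphism $f$ for which $\log Df$ has bounded
variation is conjugate to the rotation $f_\rho(x)=x+\rho$. If $f$ is smooth
enough and $\rho$ is Diophantine, the conjugation is smooth as well
\cite{He,KO,KS}. This changes when $Df$ is allowed to jump.

We call $f$ a \textbf{$P$-homeomorphism} if it is differentiable outside a
finite set $BP(f)$ of \textbf{break points}, at which the one-sided
derivatives $Df_-$ and $Df_+$ exist, and if
\begin{itemize}
\item[i)] $Df$, $Df_-$ and $Df_+$ lie between two positive constants;
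\item[ii)] the total variation $v$ of $\log Df$ on $S^1$, jumps included, is
finite.
\end{itemize}
The \textbf{jump ratio} at $b\in BP(f)$ and the \textbf{total jump} of $f$ are
\[
\sigma_f(b)=\frac{Df_-(b)}{Df_+(b)},\qquad
\sigma_f=\prod_{b\in BP(f)}\sigma_f(b).
\]
We say that $f$ satisfies the \textbf{Katznelson--Ornstein (KO) condition} if
$Df$, or equivalently $\log Df$, is absolutely continuous on each component of
$S^1\setminus BP(f)$. Every $P$-homeomorphism in
$C^{2+\alpha}(S^1\setminus BP(f))$ satisfies it, because a $C^1$ function of
bounded variation has an integrable derivative. A circle homeomorphism is
\textbf{singular} if its derivative vanishes Lebesgue almost everywhere.

Dzhalilov and Khanin \cite{DK} proved that a $P$-homeomorphism with one break
point, of class $C^{2+\alpha}$ elsewhere, has a singular conjugation to
$f_\rho$. In other words, its invariant measure is singular. This was extended
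to maps with $\sigma_f\ne1$ and two break points in \cite{DLM}, and to any
finite number of break points in \cite{DMS1}. For two maps with one break
point each, Dzhalilov, Akin and Temir \cite{DAT} showed that different jump
ratios force the conjugation to be singular. The case of two break points is
the main result of \cite{ADM}:

\begin{theo}[Akhadkulov--Dzhalilov--Mayer]\label{thm:ADM}
For $i=1,2$ let $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, $\alpha>0$, be
a $P$-homeomorphism with break points $a_i,b_i$ and invariant probability
measure $\mu_i$. Suppose that
\begin{itemize}
\item[(1)] $f_1$ and $f_2$ have the same irrational rotation number;
\item[(2)] $\sigma_{f_1}(a_1)\sigma_{f_1}(b_1)\neq
\sigma_{f_2}(a_2)\sigma_{f_2}(b_2)$;
\item[(3)] $\mu_1([a_1,b_1])=\mu_2([a_2,b_2])$.
\end{itemize}
Then the conjugation between $f_1$ and $f_2$ is singular.
\end{theo}

Dzhalilov, Mayer and Safarov \cite{DMS2} removed condition (3) and allowed any
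finite number of break points. Adouani \cite{Ad} did so independently, under
the KO condition (we quote his result from \cite[Section 1]{AM}). Our purpose
is to give a simple proof of this general form, which contains
Theorem~\ref{thm:ADM}.

\begin{theo}\label{thm:main}
Let $f_1,f_2$ be $P$-homeomorphisms satisfying the KO condition. Suppose that
\begin{itemize}
\item[(1)] $f_1$ and $f_2$ have the same irrational rotation number;
\item[(2)] $\sigma_{f_1}\ne\sigma_{f_2}$.
\end{itemize}
Then a homeomorphism $\psi$ with $\psi\circ f_1=f_2\circ\psi$ has a finite
positive derivative at no point. In particular $\psi$ is singular.
\end{theo}

The proofs in \cite{ADM,DMS2} detect the jumps themselves. They follow the
preimages of the break points, group them into clusters, surround a suitable
cluster by four points and estimate the distortion of a cross-ratio. The
construction splits into cases according to the position of these preimages.
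The method of \cite{AM} uses ratios of three points, again placed around
preimages of break points.

We read off the total jump from the intervals where the maps are smooth: it is
the exponential of the integral of $D\log Df$. If $\psi$ has a positive
derivative at one point, then the mean value theorem shows that, near this
point, $\log Df_1^{q_n}$ and $(\log Df_2^{q_n})\circ\psi$ have almost the same
increment across each interval between consecutive breaks. Here $q_n$ are the
closest return times. A bounded number of these increments add up to
$\log\sigma_{f_1}$ and $\log\sigma_{f_2}$ respectively, so the total jumps
agree. The break points only have to be counted.

Several ingredients come from earlier work. Comparing the two return maps near
a point where $D\psi>0$ is the starting point of \cite{ADM,DMS2}.
Lemma~\ref{lem:dist}(a) is the classical distortion estimate of Denjoy and
Finzi, and integrability of the second derivative was already exploited in
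\cite{KO,DLM}. The integral of $D\log Df$ is the mean nonlinearity of
renormalization theory; see \cite{CS}. The integral of the derivative plays an
analogous role for piecewise smooth cocycles over rotations \cite{Pa,Iw}.

\section{Preliminaries and Notations}

All intervals are closed arcs of $S^1$ of positive length. We write $|J|$ for
the Lebesgue measure of $J$, and $\osc_J u=\sup_J u-\inf_J u$.

Let $f$ be a $P$-homeomorphism with irrational rotation number $\rho$, and let
$x_0\in S^1$. Denjoy's theorem holds for $P$-homeomorphisms
\cite[Chapter VI]{He}: there is an orientation preserving homeomorphism
$\varphi$ with $\varphi\circ f=f_\rho\circ\varphi$ and $\varphi(x_0)=0$.

Let $p_n/q_n$ be the convergents of $\rho$. The numbers
$\theta_n=q_n\rho-p_n$ alternate in sign, and $|\theta_n|$ decreases strictly
to $0$. Denote by $I_n$ the $\varphi$-preimage of the segment between $0$ and
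$\theta_{n-1}$, so that $I_n$ has endpoints $x_0$ and $f^{q_{n-1}}(x_0)$. For
$n\ge3$ the intervals
\begin{equation}\label{eq:part}
f^j(I_n),\quad 0\le j<q_n,\qquad\text{and}\qquad
f^j(I_{n+1}),\quad 0\le j<q_{n-1},
\end{equation}
cover $S^1$ and have pairwise disjoint interiors. This is the classical
\textbf{dynamical partition} \cite{KS}. Moreover
\begin{equation}\label{eq:comb}
I_{n+1}\subset I_{n-1},\qquad x_0\in I_n\cap f^{q_n}(I_n),\qquad
|I_n|\to0,\qquad |f^{q_n}(I_n)|\to0 .
\end{equation}
Indeed, $\theta_n$ and $\theta_{n-2}$ have the same sign, while
$\varphi(f^{q_n}(I_n))$ is the segment between $\theta_n$ and
$\theta_n+\theta_{n-1}$, and these two numbers have opposite signs.

\begin{defi}
Let $q\geq1$. Following \cite{KO}, an interval $I$ is \textbf{$q$-small} for
$f$ if the intervals $f^j(I)$, $0\le j<q$, have pairwise disjoint interiors.
It is \textbf{$q$-smooth} for $f$ if none of these interiors contains a break
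point of $f$.
\end{defi}

By \eqref{eq:part}, the interval $I_n$ is $q_n$-small.

\section{The Distortion Tools}

Let $f$ be a $P$-homeomorphism satisfying the KO condition. Its
\textbf{nonlinearity} $Nf=D\log Df$ belongs to $L^1(S^1)$. The integral of
$Nf$ from a break point $b$ to the next one, $b'$, equals
$\log Df_-(b')-\log Df_+(b)$. Summing around the circle gives
\begin{equation}\label{eq:total}
\int_{S^1}Nf=\log\sigma_f .
\end{equation}
If $J$ is $q$-smooth, then $f^q$ is $C^1$ on $J$, with derivatives at the
endpoints taken from inside $J$. By the chain rule,
\begin{equation}\label{eq:chain}
\log Df^q(y)-\log Df^q(x)=\sum_{j=0}^{q-1}\int_{f^j([x,y])}Nf
\qquad\text{for }[x,y]\subset J .
\end{equation}

\begin{lemm}\label{lem:dist}
Let $I$ be $q$-small for $f$ and let $J\subset I$ be an interval.
\begin{itemize}
\item[(a)] For $0\le k\le q$,
\[
e^{-v}\,\frac{|J|}{|I|}\le\frac{|f^k(J)|}{|f^k(I)|}\le e^{v}\,\frac{|J|}{|I|}.
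\]
\item[(b)] For every $\varepsilon>0$ there is $\delta>0$, depending only on
$f$ and $\varepsilon$, such that $\osc_J\log Df^q\le\varepsilon$ whenever $J$
is $q$-smooth and $|J|\le\delta|I|$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) For $[x,y]\subset I$ the arcs $f^j([x,y])$, $0\le j<k$, have disjoint
interiors. Hence, for $x,y$ outside a finite set,
\[
|\log Df^k(y)-\log Df^k(x)|\le
\sum_{j=0}^{k-1}|\log Df(f^j(y))-\log Df(f^j(x))|\le v .
\]
So there is $c>0$ with $c\le Df^k\le e^vc$ almost everywhere on $I$. Now
integrate over $J$ and over $I$.

(b) By (a), the set $E=\bigcup_{j<q}f^j(J)$ satisfies
$|E|\le e^v\delta\sum_{j<q}|f^j(I)|\le e^v\delta$. By \eqref{eq:chain},
$\osc_J\log Df^q\le\int_E|Nf|$. Since $Nf\in L^1$, this is at most
$\varepsilon$ for small enough $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $f_1,f_2,\psi$ be as in the theorem. The map $\psi$ preserves orientation,
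since $\rho\not\equiv-\rho \pmod 1$. Fix $x_0\in S^1$ and let $I_n$ be the
intervals of Section 2 for $f_1$ and $x_0$. Then $\psi(I_n)$ is $q_n$-small
for $f_2$. Put
\[
B=BP(f_1)\cup\psi^{-1}(BP(f_2)),\qquad m=\#B .
\]
Call an interval $J\subset I_n$ \textbf{$n$-regular} if no point of $B$ lies
in the interior of any $f_1^j(J)$, $0\le j<q_n$. Equivalently, $J$ is
$q_n$-smooth for $f_1$ and $\psi(J)$ is $q_n$-smooth for $f_2$. On such an
interval define
\[
\Phi_n(x)=\log Df_1^{q_n}(x)-\log Df_2^{q_n}(\psi(x)),
\]
and let $\varepsilon_n$ be the supremum of $\osc_J\Phi_n$ over all $n$-regular
$J$. We need one lemma, which is proved in the next section.

\begin{lemm}\label{lem:key}
If $\psi$ has a finite positive derivative at $x_0$, then $\varepsilon_n\to0$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\psi$ has a finite positive derivative at $x_0$. For an arc $A$
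set
\[
\nu(A)=\int_A Nf_1-\int_{\psi(A)}Nf_2 .
\]
This is additive over arcs with disjoint interiors. If $J=[x,y]$ is
$n$-regular, then \eqref{eq:chain} for $f_1$ and $f_2$, together with
$\psi\circ f_1^j=f_2^j\circ\psi$, gives
\[
\sum_{j<q_n}\nu(f_1^j(J))=\Phi_n(y)-\Phi_n(x).
\]
Now let $A$ be any subinterval of $I_n$. Each point of $B$ lies in the
interior of at most one of the intervals $f_1^j(A)$, $0\le j<q_n$. Cutting $A$
at the corresponding preimages divides it into at most $m+1$ intervals, all of
them $n$-regular. Therefore
\begin{equation}\label{eq:tower}
\Big|\sum_{j<q_n}\nu(f_1^j(A))\Big|\le(m+1)\,\varepsilon_n
\qquad\text{for every interval }A\subset I_n .
\end{equation}
By \eqref{eq:total} and the partition \eqref{eq:part},
\[
\log\frac{\sigma_{f_1}}{\sigma_{f_2}}=\nu(S^1)
=\sum_{j<q_n}\nu(f_1^j(I_n))+\sum_{j<q_{n-1}}\nu(f_1^j(I_{n+1})).
\]
Apply \eqref{eq:tower} to the first sum. Since $I_{n+1}\subset I_{n-1}$, it
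also applies to the second sum, with $n-1$ in place of $n$. By
Lemma~\ref{lem:key},
\[
\Big|\log\frac{\sigma_{f_1}}{\sigma_{f_2}}\Big|
\le(m+1)(\varepsilon_n+\varepsilon_{n-1})\longrightarrow0 ,
\]
which contradicts $\sigma_{f_1}\ne\sigma_{f_2}$.

Thus $\psi$ has a finite positive derivative nowhere. Being monotone, it has a
finite nonnegative derivative almost everywhere, so $D\psi=0$ almost
everywhere.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

Let $\omega=D\psi(x_0)\in(0,\infty)$ and write $F=f_1^{q_n}$, $G=f_2^{q_n}$.
Near $x_0$ we have $\psi(x)=\psi(x_0)+\omega(x-x_0)+o(|x-x_0|)$. By
\eqref{eq:comb}, both $I_n$ and $F(I_n)$ contain $x_0$ and shrink to it. Hence
there are numbers $\eta_n\to0$ such that
\begin{equation}\label{eq:diff}
\big|\,|\psi(J)|-\omega|J|\,\big|\le\eta_n|K|
\qquad\text{for }K\in\{I_n,F(I_n)\}\text{ and all intervals }J\subset K .
\end{equation}
Fix $\varepsilon>0$. Choose $\delta>0$ so small that Lemma~\ref{lem:dist}(b)
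holds for both $f_1$ and $f_2$ with $2\delta$ in place of $\delta$. Below,
``for large $n$'' is always uniform in $J$.

\medskip\noindent\textbf{Short intervals.}
Let $J$ be $n$-regular with $|J|\le\delta|I_n|$. By \eqref{eq:diff}, for large
$n$,
\[
\frac{|\psi(J)|}{|\psi(I_n)|}\le\frac{\omega\delta+\eta_n}{\omega-\eta_n}
\le2\delta .
\]
So Lemma~\ref{lem:dist}(b) applies to both maps:
\begin{equation}\label{eq:osc}
\osc_J\,\log DF\le\varepsilon,\qquad \osc_{\psi(J)}\,\log DG\le\varepsilon .
\end{equation}
In particular $\osc_J\Phi_n\le2\varepsilon$.

\medskip\noindent\textbf{Long intervals.}
First let $J$ be $n$-regular with $|J|=\delta|I_n|$. Lemma~\ref{lem:dist}(a)
gives $|F(J)|\ge e^{-v_1}\delta|F(I_n)|$, where $v_1$ is the total variation
of $\log Df_1$. By \eqref{eq:diff}, both
\[
\frac{|\psi(J)|}{|J|}\qquad\text{and}\qquad\frac{|\psi(F(J))|}{|F(J)|}
\]
are therefore within $e^{v_1}\eta_n/\delta$ of $\omega$. By the mean value
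theorem and $G\circ\psi=\psi\circ F$, there are $s,t\in J$ with
\[
\frac{DF(s)}{DG(\psi(t))}
=\frac{|F(J)|}{|J|}\cdot\frac{|\psi(J)|}{|G(\psi(J))|}
=\frac{|\psi(J)|}{|J|}\cdot\frac{|F(J)|}{|\psi(F(J))|}.
\]
The right-hand side tends to $\omega/\omega=1$ uniformly in $J$, so
$|\log DF(s)-\log DG(\psi(t))|\le\varepsilon$ for large $n$. Together with
\eqref{eq:osc} this gives $|\Phi_n|\le3\varepsilon$ on $J$.

An $n$-regular interval of length at least $\delta|I_n|$ is a union of
$n$-regular intervals of length exactly $\delta|I_n|$. So
$|\Phi_n|\le3\varepsilon$ on all of it, and the oscillation of $\Phi_n$ there
is at most $6\varepsilon$.

\medskip
Thus $\varepsilon_n\le6\varepsilon$ for large $n$. Since $\varepsilon$ was
arbitrary, the lemma follows. \qed

\end{document}
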